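# A Real Space Cluster Typical Medium Theory with an Exact Limiting Phase Diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluster extensions of the typical medium theory are expected, on numerical grounds, to approach the true Anderson transition as the cluster grows. We construct a real space cluster theory for which this can be proved. The cluster is coupled at full strength to a bath with a random reflection phase. The bath is fixed by the geometric mean of batch averages of the central local density of states. For box disorder in any dimension, the self-consistency loop always converges. Its large-cluster limit is insulating at every localized energy and metallic at every other energy. The critical disorder therefore tends to the exact value and bounds it from above for all large clusters. The whole mobility edge, including any re-entrant part, converges as well. We also show that the earlier entrywise cluster ansatz fails on a ladder, however long the cluster.

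## I. Introduction

Anderson showed that a random potential can stop the diffusion of a quantum particle [1]. The transition leaves no trace in the mean density of states, but it changes the distribution of the local density of states (LDOS). Abou-Chacra, Thouless and Anderson located it on a tree by testing whether a small level width is amplified under iteration [2]. On the cubic lattice its position is known only numerically, with $W_c\approx16.53$ for box disorder [3].

The typical medium theory (TMT) turns this test into an effective medium method by using the geometric mean of the LDOS [4]. Nonlocal corrections were added in momentum space [5,6], and then in real space by Tam, Terletska, Berlijn, Chioncel and Moreno [7]. Their cluster-TMT, with up to $4^3$ sites, gives $W_c\approx17.05$ and a re-entrant mobility edge. The single-site theory has recently been analyzed in closed form for Lorentzian disorder [8]. To our knowledge, no cluster typical medium theory has been shown to have the correct phase boundary in the large-cluster limit.

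The rigorous literature offers finite-volume tests for localization, based on multiscale analysis [9] or on fractional moments [10–12]. These tests contain no effective medium or order parameter, and they do not say how a self-consistency loop behaves.

Here we connect the two approaches. We change the real space scheme in three ways:

1. Only the central site is fed back into the bath.
2. The bath reflects with a random phase.
3. The LDOS is averaged over a batch of $K$ samples before the logarithm is taken.

Each ingredient has a precedent. Central-site estimates are used in cellular dynamical mean field theory [13], and random phases in the scaling theory of wires [14]. Logarithms of batch averages appear in statistics [15], and other means between the geometric and the arithmetic one have been tried in TMT [16].

We prove that the combination has an exact limiting phase diagram when $K$ is a suitable power of the cluster size. The result covers critical points and uses no scaling hypothesis. The work is analytical, and we report no new numerical value of $W_c$.

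Section II defines the model and its localized phase. Section III recalls TMT, exhibits the failure of the entrywise ansatz, and sets out the new scheme. Section IV states and proves the results. Section V discusses their scope.

## II. Model

We consider the Anderson Hamiltonian on $\mathbb Z^d$ with unit hopping,

$$
(Hu)(x)=-\sum_{x'\sim x}u(x')+V_xu(x).
$$

The $V_x$ are independent and uniform on $[-W/2,W/2]$, with $W>0$. Brackets denote averages over all random variables, and $|x|$ is the maximum norm. With $G(\zeta)=(\zeta-H)^{-1}$ and $\zeta=\omega+i\eta$, put

$$
\tau_s(x)=\limsup_{\eta\downarrow0}\big\langle|G(0,x;\omega+i\eta)|^s\big\rangle .
$$

As usual, the point $(\omega,W)$ is called **localized** if, for some $0<s<1$ and some finite $B$ and $\xi$,

$$
\tau_s(x)\le B\,e^{-s|x|/\xi}\qquad\text{for all }x. \tag{1}
$$

The exact **mobility edge** is the boundary of the localized set. The exact **critical disorder** $W_c$ is the supremum of those $W$ at which some energy is not localized, with $\sup\emptyset=0$.

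We use two published results.

**(F1)** If $\tau_s(x)$ decays faster than every power of $|x|$, then it decays exponentially. The exponential bound holds on an open interval around $\omega$, where the spectrum is pure point and wave packets do not spread. See Ref. [11] and Sec. 3.1 of Ref. [12].

**(F2)** There is a $W_*$ such that $\tau_{1/2}(x)\le e^{-|x|}$ for all $W\ge W_*$ and all $\omega$ [10].

Thus $W_c$ is finite. A recent preprint establishes absolutely continuous spectrum at weak disorder for $d\ge3$ [17], which gives $W_c>0$ there. Our proofs do not use that result.

We also use Wegner's single-site bound [18]. If $\operatorname{Im}\sigma\ge0$ and $\sigma$ is independent of $V_x$, then

$$
\big\langle-\operatorname{Im}(\sigma-V_x)^{-1}\big\rangle\le\pi/W. \tag{2}
$$

It applies to every diagonal Green's function below.

## III. The Real Space Cluster Construction

### A. Single-site TMT

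At the center of a semicircular band, TMT attaches each of the $2d$ bonds of a site to a bath with Green's function $-i\gamma$. It then requires

$$
\gamma=\pi\rho_{\rm typ}=\exp\big\langle\ln\big[-\operatorname{Im}(2di\gamma-V)^{-1}\big]\big\rangle .
$$

One iteration multiplies a small $\gamma$ by $2d(2e/W)^2$. The insulator therefore becomes unstable at $W=2e\sqrt{2d}$, which is about $13.3$ for $d=3$.

### B. The entrywise cluster ansatz

Ref. [7] feeds back the matrix

$$
\rho_{{\rm typ},ij}=e^{\langle\ln|\rho_{ij}|\rangle}\,\langle\rho_{ij}\rangle/\langle|\rho_{ij}|\rangle .
$$

Its boundary entries sit next to the bath, so they can sustain a level width without any transport across the cluster. The following example shows that this happens.

Take a two-leg ladder with unit hoppings and Lorentzian disorder of half width $w$, tiled by $2\times\ell$ clusters. This ladder is localized at all energies for every $w>0$ [19].

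Linearize the loop of Ref. [7] around $\hat G_{\rm typ}=0$. If $\hat T$ is the hopping from one cluster to the next, the hybridization is $\hat T\hat G_{\rm typ}\hat T^\dagger+\hat T^\dagger\hat G_{\rm typ}\hat T$. Consider a perturbation with the reflection and particle-hole symmetries of the model.

Let $1,2$ be the sites of an end rung. Particle-hole symmetry gives $\langle\rho_{12}\rangle=0$ at $\omega=0$. The bath's spectral matrix is then a multiple of the identity on the four end sites. One iteration multiplies it by

$$
\exp\Big\langle\ln\sum_{y\in{\rm ends}}G_{1y}^2\Big\rangle\ \ge\ \exp\big\langle\ln|G_{11}-iG_{12}|^2\big\rangle ,
$$

where $G$ here is the real Green's function of the isolated cluster.

For a Lorentzian variable, $\langle\ln|V-z|\rangle\ge\ln|{-iw}-z|$, with equality when $\operatorname{Im}z\ge0$. The quantity $G_{11}-iG_{12}$ is a fractional linear function of each $V_j$. Its pole lies in the closed upper half plane whenever the other potentials lie in the closed lower one. Averaging one site at a time thus gives a lower bound in which every $V_j$ is replaced by $-iw$.

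After this replacement, $G_{11}\pm G_{12}\to g_0(iw\pm1)$ as $\ell\to\infty$, where $g_0(z)=(z-\sqrt{z^2-4})/2$. As $w\downarrow0$ these limits give $G_{11}=-i\sqrt3/2$ and $G_{12}=1/2$. The lower bound tends to $1+\sqrt3/2>1$.

Hence, for each sufficiently small $w$, the insulating solution is unstable for all long clusters. The entrywise ansatz is not asymptotically exact in general. This example does not determine its limit on the cubic lattice.

### C. Random phase cluster-TMT

The cluster is $\Lambda_L=\{|x|\le L\}$, with $L\ge1$ and $N_c=(2L+1)^d$ sites. Its boundary $\{|x|=L\}$ has $N$ sites. Let $H_L$ be the restriction of $H$ to the cluster. Let $\hat n$ be the diagonal matrix whose entry $n_y$ counts the bonds that leave the cluster from $y$.

At each energy, the following loop determines one number $\gamma\ge0$.

**Bath.** Draw a disorder sample and an angle $\theta$ uniform on $[0,\pi)$. End every cut bond on the same bath Green's function

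$$
g=\frac{\sin\theta-i\gamma\cos\theta}{\cos\theta+i\gamma\sin\theta},
\qquad\text{so that}\qquad
\frac{1-ig}{1+ig}=e^{-2i\theta}\,\frac{1-\gamma}{1+\gamma}. \tag{3}
$$

The second expression is the reflection amplitude of the bath. Its modulus is that of the TMT bath, and its phase is random.

**Cluster problem.** Compute the central LDOS,

$$
\rho=-\frac1\pi\operatorname{Im}\big[(\omega-H_L-g\hat n)^{-1}\big]_{00}.
$$

**Update.** Set

$$
\gamma_{\rm new}=\pi M_K[\rho],\qquad
M_K[\rho]=\exp\Big\langle\ln\frac{\rho^{(1)}+\dots+\rho^{(K)}}{K}\Big\rangle , \tag{4}
$$

where the $\rho^{(k)}$ come from independent pairs $(V,\theta)$.

Since $\operatorname{Im}g\le0$, the LDOS is nonnegative at every step. Different energies are independent, and no Hilbert transform is needed. A single site with $K=1$, $\theta=0$ and $\omega=0$ gives Sec. III A.

We write $\pi\rho=\gamma\chi(\gamma,\theta)$ and define the **multiplier**

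$$
\lambda_L(\omega,W)=M_K[\chi(0,\theta)],
$$

where $\chi(0,\theta)$ is the limit as $\gamma\downarrow0$.

## IV. Results

**Proposition 1.** If $\lambda_L\le1$, the only solution of Eq. (4) is $\gamma=0$. If $\lambda_L>1$, there is exactly one positive solution. From any $\gamma>0$, the iteration converges to zero in the first case and to the positive solution in the second.

We call these two cases *insulating* and *metallic*. Our main result identifies them for large clusters.

**Theorem 2.** Let $p>4(d-1)$, and let the batch size satisfy $L^p\le K\le e^{\sqrt L}$ for large $L$. In three dimensions one may take $K=N_c^3$.

**(a)** At a point satisfying Eq. (1),

$$
\lambda_L\le\big(CBKL^{2(d-1)}\big)^{2/s}\,e^{-2L/\xi}, \tag{5}
$$

where $C$ depends only on $d$ and $s$. Moreover, $\lambda_L\to0$ uniformly on compact subsets of the localized set.

**(b)** There is a $\delta>0$ such that $\lambda_L\ge L^\delta/2$ at every point that is not localized, for all $L\ge L_0$. The same $L_0$ works throughout any compact region of the half plane $W>0$.

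**(c)** If only $p>d-1$, as for $K=N_c$, then (a) still holds. In addition, $\lambda_L\to\infty$ wherever $-\operatorname{Im}G(0,0;\omega+i0)>0$ with positive probability.

The condition in (c) holds for almost every energy in the essential support of the absolutely continuous spectrum.

The proof compares both the loop and the infinite lattice with one auxiliary system. This is the cluster with the reflectionless bath $g=-i$, obtained at $\gamma=1$. We call it the *absorbing cube*. Below, $c$ and $C$ denote positive constants independent of $L$.

### A. The solution at fixed cluster size

For $\eta\ge0$ define

$$
\mathcal G_L=(\zeta-H_L+i\hat n)^{-1},\qquad a_L=\|\hat n^{1/2}\mathcal G_L\delta_0\| .
$$

The Ward identity $-\operatorname{Im}\mathcal G_L=\mathcal G_L(\hat n+\eta)\mathcal G_L^\dagger$ and Eq. (2) give

$$
a_L^2\le-\operatorname{Im}\mathcal G_L(0,0),\qquad
\langle a_L^2\rangle\le\frac\pi W,\qquad
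\|\hat n^{1/2}\mathcal G_L\hat n^{1/2}\|\le1. \tag{6}
$$

The first relation is an equality at $\eta=0$. For the last, $X=\hat n^{1/2}\mathcal G_L\hat n^{1/2}$ obeys $XX^\dagger\le-\operatorname{Im}X$, so $\|X\|^2\le\|X\|$. Unless stated otherwise, $a_L$ is taken at $\eta=0$.

We first check that the inverses exist at real energy. Suppose $(\omega-H_L-g\hat n)u$ vanishes away from the origin. The equation at a site with $x_1=k\ge1$ expresses $u(x-e_1)$ through values on the planes $k$ and $k+1$. Working inward from the faces $x_1=\pm L$ gives

$$
\max|u|\le D^L\max_{|y|=L}|u(y)|,\qquad D=|\omega|+W/2+2d+d|g| .
$$

If $\operatorname{Im}g<0$, taking imaginary parts shows that a null vector vanishes on the boundary. It therefore vanishes everywhere.

Now take $g=-i$ and $u=\mathcal G_L\delta_0$. The equation at the origin gives $1\le D\max|u|$. Hence, for every sample,

$$
a_L\ge D^{-L-1},\qquad D=|\omega|+W/2+3d. \tag{7}
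$$

**Lemma 3.** For each disorder sample there are at most $N$ angles $\theta_j$ and weights $\mu_j>0$ such that

$$
\chi(\gamma,\theta)=\sum_j\frac{\mu_j}{\sin^2(\theta-\theta_j)+\gamma^2\cos^2(\theta-\theta_j)},
\qquad \sum_j\mu_j=a_L^2. \tag{8}
$$

*Proof.* The function $f(g)=[(\omega-H_L-g\hat n)^{-1}]_{00}$ is real and rational. Its degree is at most $\operatorname{rank}\hat n=N$. By the Ward identity, $\operatorname{Im}f$ has the sign of $\operatorname{Im}g$. Therefore

$$
f(g)=f_0+\beta g+\sum_j\frac{r_j}{\tan\theta_j-g},\qquad \beta\ge0,\quad r_j>0 .
$$

Put $Q=\cos^2\theta+\gamma^2\sin^2\theta$. Equation (3) gives $-\operatorname{Im}g=\gamma/Q$ and

$$
|\tan\theta_j-g|^2=\frac{\sin^2(\theta-\theta_j)+\gamma^2\cos^2(\theta-\theta_j)}{Q\cos^2\theta_j}.
$$

This yields Eq. (8) with $\mu_j=r_j\cos^2\theta_j$. A nonzero $\beta$ contributes the angle $\pi/2$ with weight $\beta$. Setting $\gamma=1$ identifies the total weight. ∎

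*Proof of Proposition 1.* Let $\lambda(\gamma)=M_K[\chi(\gamma,\theta)]$, so that $\gamma_{\rm new}=\gamma\lambda(\gamma)$. By Eqs. (6)–(8), $\lambda(\gamma)$ is finite and positive for $\gamma>0$.

By Eq. (8), $\lambda(\gamma)$ decreases strictly and $\gamma^2\lambda(\gamma)$ increases strictly. In particular, $\lambda$ is continuous. Monotone convergence gives $\lambda(0^+)=\lambda_L$ and $\lambda(\infty)=0$. Hence $\lambda(\gamma)=1$ has a positive solution exactly when $\lambda_L>1$, and it is unique.

The same two monotonicity properties show that the map $\ln\gamma\mapsto\ln\gamma_{\rm new}$ strictly reduces distances. If it has a fixed point, every orbit is bounded and converges to it. If $\lambda_L\le1$, every orbit decreases to the only solution, $\gamma=0$. ∎

### B. Bounds on the multiplier

For $0<s<1$, put $\phi_L=\langle a_L^s\rangle$.

**Lemma 4.** For every $K$,

$$
\lambda_L\le\big[KN\phi_L/(1-s)\big]^{2/s}. \tag{9}
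$$

Conversely, if $K\langle a_L\rangle^2\ge cL^{3\delta}$ for some $\delta>0$, then $\lambda_L\ge L^\delta/2$ for large $L$. The threshold depends only on $c$, $\delta$, $D$ and a lower bound on $W$.

*Proof.* Write $\chi=\chi(0,\theta)$. Jensen's inequality and subadditivity of the power $s/2$ give $\lambda_L^{s/2}\le K\langle\chi^{s/2}\rangle$. The angular average of $|\sin\theta|^{-s}$ is at most $1/(1-s)$. Equation (8) then gives $\langle\chi^{s/2}\rangle\le N\phi_L/(1-s)$, which proves Eq. (9).

For the converse, fix the disorder and a number $y>0$. The set $U=\{\theta:\chi>y\}$ is open in the circle of length $\pi$ and contains every $\theta_j$.

Suppose $U$ is not the whole circle. Then it is a union of disjoint arcs $I$, and $\chi\le y$ at their endpoints. Evaluating Eq. (8) at an endpoint gives $\sum_{\theta_j\in I}\mu_j\le y|I|^2$. Summing over the arcs gives $a_L^2\le y|U|^2$. In either case,

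$$
\operatorname{Prob}_\theta(\chi>y)\ge\min\Big(1,\frac{a_L}{\pi\sqrt y}\Big). \tag{10}
$$

Now average over the disorder, using $\min(1,t)\ge t-t^2/4$ and Eq. (6):

$$
q:=\operatorname{Prob}(\chi>y)\ge\frac{\langle a_L\rangle}{\pi\sqrt y}-\frac1{4\pi Wy}.
$$

Choose $y=KL^\delta$. Then $Kq\ge\sqrt c\,L^\delta/\pi-1/(4\pi W)$.

With probability at least $1-e^{-Kq}$, some member of the batch exceeds $y$, so the batch average exceeds $L^\delta$. Every batch average is at least $D^{-2L-2}$, by Eq. (7) and $\chi\ge a_L^2$. Thus

$$
\ln\lambda_L\ge\delta\ln L-e^{-Kq}\big[\delta\ln L+(2L+2)\ln D\big].
$$

The last term tends to zero. ∎

Equation (10) explains the construction. The random phase produces resonances with a tail of order $y^{-1/2}$. The average of $K$ such variables grows like $K$. This gain overcomes a power law decay across the cluster, but not an exponential one.

### C. The absorbing cube as a test of localization

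We now relate $\phi_L$ to the infinite lattice. The method follows the resolvent expansions of Refs. [9,11], with absorbing cubes in place of isolated ones.

Let $\mathcal S_L$ consist of the boundary sites of $\Lambda_L$ and their neighbors outside it, so $|\mathcal S_L|\le CL^{d-1}$. Each of these outside sites has exactly one neighbor in the cube. If $(\zeta-H)u=f$ on $\Lambda_L$, then

$$
u=\mathcal G_L(f+Ju)\ \text{ on }\Lambda_L,\qquad
(Ju)(y)=\sum_{y'\sim y,\ y'\notin\Lambda_L}\big[iu(y)-u(y')\big]. \tag{11}
$$

At the center this reads

$$
u(0)=(\mathcal G_Lf)(0)+b^{\mathsf T}u,\qquad \|b\|\le\sqrt{d+1}\,a_L. \tag{12}
$$

The vector $b$ is supported on $\mathcal S_L$. Its entries are $b(y)=in_y\mathcal G_L(0,y)$ and $b(y')=-\mathcal G_L(0,y)$.

We also need a matrix form of Eq. (2). Let $Y$ be either $G(\zeta)$ with $\eta>0$ or the Green's function of an absorbing cube. Let $Y_{\mathcal S}$ be its block on a finite set $\mathcal S$. Conditionally on the potentials outside $\mathcal S$,

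$$
\operatorname{Prob}(\|Y_{\mathcal S}\|>T)\le\frac{4\pi|\mathcal S|}{WT},
\qquad
\langle\|Y_{\mathcal S}\|^s\rangle\le\frac{(4\pi|\mathcal S|/W)^s}{1-s}. \tag{13}
$$

To see this, use the Schur complement to write $Y_{\mathcal S}=(Z-V_{\mathcal S})^{-1}$ almost surely. Here $\operatorname{Im}Z\ge0$, and $Z$ is independent of $V_{\mathcal S}$. Put $Y'=(Z-V_{\mathcal S}+i/T)^{-1}$. If $\|Y_{\mathcal S}\|>T$, then $\|Y'\|>T/2$, and

$$
-\operatorname{Im}\operatorname{tr}Y'\ge\|Y'\|^2/T>T/4 .
$$

Equation (2) and Markov's inequality give the first bound. Integration over $T$ gives the second.

**Lemma 5.** Let $\alpha=(d-1)(1+s)$. There is a constant $C_1\ge1$, depending only on $d$, $s$ and, continuously, on $W$, such that

$$
\phi_L\le(2\sqrt d+1)\sum_{v\in\mathcal S_L}\tau_s(v), \tag{14}
$$

$$
\tau_s(x)\le C_1L^{(d-1)s}\phi_L^2\qquad(|x|\ge2L+2), \tag{15}
$$

$$
\phi_R\le C_1L^{\alpha}\phi_L^2\qquad(R\ge3L+4). \tag{16}
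$$

*Proof of Eq. (14).* For $\eta>0$, apply Eq. (11) to $u=G\delta_0$. This gives $\mathcal G_L\delta_0=u-\mathcal G_LJu$. By the last bound in Eq. (6), with norms taken on the boundary,

$$
a_L(\zeta)\le\|\hat n^{1/2}u\|+\|\hat n^{-1/2}Ju\|\le(2\sqrt d+1)\,\|u\|_{\mathcal S_L}.
$$

Take the power $s$, average, and use Fatou's lemma as $\eta\downarrow0$.

*Proof of Eq. (15).* Place cubes of radius $L$ at $0$ and at $x$, and label their quantities by these centers. Apply Eq. (12) in the first cube to $G(\cdot,x)$. Then apply it in the second cube to $G(v,\cdot)$ for each $v\in\mathcal S_L$. This is allowed because $G$ is symmetric and no such $v$ lies in the second cube. With $\mathcal S=\mathcal S_L\cup(x+\mathcal S_L)$ we obtain

$$
|G(0,x)|=|b_0^{\mathsf T}Gb_x|\le(d+1)\,a^{(0)}a^{(x)}\|G_{\mathcal S}\| .
$$

The factors $a$ still depend on the potentials in $\mathcal S$. To remove this dependence, let bars denote the absorbing cube with the potential $V_\partial$ on its boundary set to zero. The resolvent identity gives

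$$
\mathcal G_L=\bar{\mathcal G}_L+\mathcal G_LV_\partial\bar{\mathcal G}_L .
$$

Since $n_y\ge1$ on the boundary, Eq. (6) implies $a\le\kappa\bar a$ with $\kappa=1+W/2$. Exchanging the roles of the two operators gives $\bar a\le\kappa a$.

The variables $\bar a^{(0)}$ and $\bar a^{(x)}$ are independent of each other and of $V_{\mathcal S}$. Averaging first over $V_{\mathcal S}$ with Eq. (13) gives

$$
\langle|G(0,x)|^s\rangle\le\frac{(d+1)^s\kappa^{4s}}{1-s}\Big(\frac{4\pi|\mathcal S|}{W}\Big)^{s}\langle a_L(\zeta)^s\rangle^2. \tag{17}
$$

For each sample, $a_L$ is continuous at $\eta=0$. Its second moment is bounded by Eq. (6), so $\langle a_L(\zeta)^s\rangle\to\phi_L$. This proves Eq. (15).

*Proof of Eq. (16).* Work at $\eta=0$. If $|x|\in\{2L+2,2L+3\}$, both small cubes avoid the boundary of $\Lambda_R$. The derivation of Eq. (17) therefore applies with $\mathcal G_R$ in place of $G$.

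Let $u=\mathcal G_R\delta_0$. Multiply its equation by $u^*$, sum over $\Lambda_{2L+2}$, and take the imaginary part. The result is current conservation:

$$
a_R^2=\sum_{(y,y')}\operatorname{Im}\big[u^*(y)u(y')\big]\le d\sum_{|x|\in\{2L+2,\,2L+3\}}|u(x)|^2 .
$$

The first sum runs over the bonds leaving $\Lambda_{2L+2}$. Take the power $s/2$, and apply Eq. (17) to each of the at most $CL^{d-1}$ terms. ∎

**Proposition 6.** Fix $0<s<1$ and put $X_L=7^\alpha C_1L^\alpha\phi_L$. A point is localized if and only if $X_L<1/2$ for some $L$. The localized set is open. On each compact subset of it, $\phi_R\le\exp(-cR^{\sigma})$ for large $R$, where $\sigma=\ln2/\ln3$.

*Proof.* At a localized point, Eq. (14) shows that some positive moment of $a_L$ decays exponentially. By Hölder's inequality and the second moment bound in Eq. (6), so does $\phi_L$. Hence $X_L\to0$.

Conversely, suppose $X_{\ell_0}<1/2$, and set $\ell_{k+1}=3\ell_k+4\le7\ell_k$. Equation (16) gives $X_{\ell_{k+1}}\le X_{\ell_k}^2$, so $X_{\ell_k}\le2^{-2^k}$.

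For $\ell_{k+1}\le R<\ell_{k+2}$, the same equation gives $\phi_R\le X_{\ell_k}^2\le2^{-2^{k+1}}$. Since $\ell_k+2=3^k(\ell_0+2)$,

$$
\phi_R\le\exp\Big[-\frac{\ln2}{2}\Big(\frac R{\ell_0+2}\Big)^{\sigma}\Big]. \tag{18}
$$

By Eq. (15), $\tau_s$ decays faster than every power. By (F1), the point is localized.

Finally, write $V_x=Wv_x$ with $v_x$ uniform on $[-1/2,1/2]$. For each sample, $a_L$ is continuous in $(\omega,W)$. By the second moment bound, $X_L$ is continuous too. The sets $\{X_{\ell_0}<1/2\}$ are therefore open. Finitely many of them cover any compact localized set, which makes Eq. (18) uniform. ∎

### D. Proof of Theorem 2

**(a)** Inserting Eqs. (1) and (14) into Eq. (9) gives Eq. (5). Uniform convergence follows from Eq. (9) and Proposition 6, because $\ln K\le\sqrt L$ and $\sigma>1/2$.

**(b)** Since $2\alpha/s\to4(d-1)$ as $s\uparrow1$, we can choose $s$ so that $3\delta:=p-2\alpha/s$ is positive. At a point that is not localized, Proposition 6 gives $X_L\ge1/2$ for every $L$. Hence

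$$
\langle a_L\rangle\ge\phi_L^{1/s}\ge cL^{-\alpha/s},\qquad K\langle a_L\rangle^2\ge c^2L^{3\delta}.
$$

Lemma 4 gives the claim. All constants are uniform on compact regions.

**(c)** Part (a) used no lower bound on $K$. For the second assertion, apply Eq. (12) to $G(\cdot,0)$, and then to each $G(\cdot,v)$ with $v\in\mathcal S_L$:

$$
G(0,0)=\mathcal G_L(0,0)+i\sum_yn_y\mathcal G_L(0,y)^2+b^{\mathsf T}G_{\mathcal S_L}b .
$$

By Eq. (6), it follows that

$$
-\operatorname{Im}G(0,0)\le\big[2+(d+1)\|G_{\mathcal S_L}\|\big]\big[-\operatorname{Im}\mathcal G_L(0,0)\big].
$$

By hypothesis, there is a $c>0$ such that the left side exceeds $c$ with probability at least $2c$ for all small $\eta$. By Eq. (13), the first bracket is at most $CL^{d-1}$ with probability at least $1-c$.

Letting $\eta\downarrow0$, we find $a_L^2\ge cL^{1-d}/C$ with probability at least $c$. Thus $\langle a_L\rangle^2\ge c'L^{1-d}$, and Lemma 4 applies whenever $p>d-1$. ∎

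Some upper limit on $K$ is necessary. If $(\ln K)/L\to\infty$, Eqs. (7) and (10) with $y=4K$ make every point metallic for large $L$, by the argument of Lemma 4.

### E. Critical disorder and phase diagram

Let $W_c(L)$ be the supremum of those $W$ at which the loop is metallic at some energy. Take $p>4(d-1)$ as in Theorem 2.

**Corollary 7.** For all large $L$ we have $W_c(L)\ge W_c$, and

$$
\lim_{L\to\infty}W_c(L)=W_c .
$$

The same statements hold for the critical disorder at any fixed energy, in particular at the band center.

*Proof.* Fix $W_1>W_c$, and split the region $W\ge W_1$ into three parts.

- For $W\ge W_*$, (F2) gives Eq. (1) with uniform constants.
- For $|\omega|\ge W/2+4d$, expansion in the hopping gives $|G(0,x)|\le2^{-|x|}$.
- The closure of the remainder is a compact localized set.

By Theorem 2(a), the whole region is insulating for large $L$. Hence $\limsup W_c(L)\le W_c$.

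If $W_c>0$, the points with $W\ge W_c/2$ that are not localized form a compact set. One of them has $W=W_c$. By Theorem 2(b), it is metallic for all large $L$. If $W_c=0$, the lower bound is trivial. The argument at fixed energy is identical. ∎

**Corollary 8.** Fix a compact region of the half plane $W>0$ and an $\epsilon>0$. For all large $L$, every point of the cluster phase boundary in this region lies within $\epsilon$ of the exact mobility edge, and conversely.

*Proof.* Apply Theorem 2 on a slightly larger region. For large $L$, every insulating point there is localized. Every metallic point lies within $\epsilon/2$ of a point that is not localized. A point of the cluster boundary therefore has both kinds of exact points within distance $\epsilon$. The segment joining them meets the exact edge.

Conversely, cover the exact edge in the region by finitely many discs of diameter $\epsilon$, each containing points of both kinds. For large $L$ the loop classifies these finitely many points correctly. Each disc then meets the cluster boundary. ∎

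In particular, suppose that at fixed energy three disorder strengths $W_1<W_2<W_3$ are localized, not localized, and localized. Then every sufficiently large cluster shows the sequence insulator, metal, insulator. Conversely, if this sequence persists at three fixed points as $L$ grows, it is present in the lattice.

Equation (5) also limits the finite-size error. For polynomial $K$, a localized point can be misclassified only if $\xi\ge cL/\ln(BL)$. If one additionally assumes the scaling law $\xi\sim(W-W_c)^{-\nu}$, with $B$ at most a power of $\xi$, this gives

$$
0\le W_c(L)-W_c\le C(\ln L/L)^{1/\nu}.
$$

Only this last estimate is conditional.

## V. Conclusion

We have constructed a real space cluster typical medium theory whose phase diagram converges to that of the Anderson model with box disorder, in every dimension. Its loop preserves positivity and has a unique attracting solution. Beyond a cluster size that is uniform on compact parameter regions, an insulating solution proves that the infinite lattice is localized. The convergence of the critical disorder and of the mobility edge, which Ref. [7] supported numerically for its own scheme, is a theorem for this one.

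The theorem concerns the phase boundary. We do not claim that $\gamma/\pi$ converges to the typical density of states of the lattice. The bath also does not reproduce the clean band at finite cluster size.

The batch size $N_c^3$ in three dimensions is large and probably not optimal. Part (c) shows that $K=N_c$ already separates localized from absolutely continuous spectrum. Whether $K=1$ suffices remains open.
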